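\documentclass[a4paper, 10pt, parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern, booktabs, amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\ure}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tmax}{T_{\max}}
\newcommand{\Ombar}{\overline\Omega}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\setkomafont{title}{\normalfont\Large}
\title{The critical production exponent for finite-time blow-up in fully parabolic Keller--Segel systems with fast signal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

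\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
We consider the fully parabolic Keller--Segel system with nonlinear signal production,
\begin{align*}
  \begin{cases}
    u_t = \Delta u - \nabla\cdot(u\nabla v),\\
    \tau v_t = \Delta v - v + u^\kappa,
  \end{cases}
\end{align*}
in balls of dimension $n\ge3$. All solutions are bounded if $\kappa<\frac2n$. For $\kappa>\frac2n$, blow-up is known in a parabolic--elliptic simplification, whereas the fully parabolic theory has been confined to $\kappa=1$, where a Lyapunov functional is available.\\[0.5em]
We prove that for every $\kappa>\frac2n$ there is $\tau_0=\tau_0(n,\kappa)>0$ such that finite-time blow-up occurs for all $\tau\in(0,\tau_0]$, in every ball and at every mass level. The corresponding initial data are dense among the radial ones.\\[0.5em]
No energy is used. We show that a pointwise estimate $u\le K|x|^{-2/\kappa}+L$ makes the signal equation almost elliptic on all small scales and thereby forces concentrated solutions to blow up. We then derive this estimate from a maximum principle.
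\end{abstract}

\section{Introduction}
How much signal do cells have to produce before their mutual attraction leads to collapse? And does the answer depend on the customary simplification that the signal adjusts instantly to the cells?

We study these questions for the system
\begin{align}\label{prob}\tag{P}
  \begin{cases}
    u_t = \Delta u - \nabla\cdot(u\nabla v) & \text{in } \Omega\times(0,\tmax),\\
    \tau v_t = \Delta v - v + u^\kappa & \text{in } \Omega\times(0,\tmax),\\
    \partial_\nu u=\partial_\nu v=0 & \text{on } \partial\Omega\times(0,\tmax),\\
    u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0 & \text{in } \Omega,
  \end{cases}
\end{align}
with $\Omega\subset\R^n$ and $\kappa,\tau>0$. The choice $\kappa=1$ gives the classical model of Keller and Segel \cite{KS}. Other exponents describe production which saturates or is enhanced at high densities. The parameter $\tau$ is the ratio of the diffusivity of the cells to that of the signal.

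Weak production rules out collapse: Liu and Tao \cite{LT} proved global boundedness for $\kappa<\frac2n$. In the opposite direction, Winkler \cite{W18a} replaced the second equation by
\begin{align}\label{eq:JL}
  0=\Delta v-\frac1{|\Omega|}\int_\Omega u^\kappa+u^\kappa,
\end{align}
in the spirit of J\"ager and Luckhaus \cite{JL}, and found finite-time blow-up in balls for every $\kappa>\frac2n$. An extension to nonlinear diffusion is given in \cite{Li}. These proofs use that \eqref{eq:JL} expresses $\nabla v$ through the present value of $u$ and preserves radial monotonicity.

Much less is known for $\tau>0$. If $\kappa=1$, blow-up occurs in two \cite{HV} and in higher dimensions \cite{W13}. The method of \cite{W13} rests on the Lyapunov functional
\[
  \int_\Omega u\ln u-\int_\Omega uv+\frac12\int_\Omega(|\nabla v|^2+v^2).
\]
It has been carried over to quasilinear systems \cite{CS, CF} and to indirect production \cite{MLL}; see also \cite{LZ} for a recent blow-up criterion and \cite{FLM} for logistic sources. In all of these works the production is linear. For $\kappa\ne1$ no such functional is known and, to the best of our knowledge, no unbounded solution of \eqref{prob} has been found for any $\tau>0$. In particular, it has remained open whether the exponent $\frac2n$ is optimal in the fully parabolic setting.

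Taking $\tau$ small does not by itself reduce this question to the elliptic case. Convergence as $\tau\searrow0$, as studied in \cite{Fr} for instance, is a statement about time intervals on which the limit stays regular. It can produce large solutions, but not unbounded ones. Moreover, $\tau$ is invariant under parabolic rescaling, so that $\tau v_t$ does not become negligible near a singularity. What is needed is control at a fixed $\tau$ on all scales at once.

Our starting point is an idea of Black, Fuest and Lankeit \cite{BFL}. Building on \cite{W18b}, they treated parabolic--elliptic systems with logistic damping in two steps. They first showed that a pointwise bound $u\le K|x|^{-p}$ implies blow-up of concentrated solutions, and then supplied such a bound. In \cite{BFL} the bound tames the damping term. Here it will tame $\tau v_t$. (Pointwise bounds have also been combined with the energy method, see \cite{CF}.)

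\paragraph{Main results.}
Let $\Omega\defs B_R(0)$. We consider initial data such that
\begin{align}\label{eq:data}
  u_0,v_0\in\bigcup_{\alpha\in(0,1)}C^{2+\alpha}(\Ombar)
  \text{ are positive and radially symmetric with } \partial_\nu u_0=\partial_\nu v_0=0 \text{ on }\partial\Omega .
\end{align}
The corresponding solution and its maximal existence time $\tmax$ are provided by Lemma~\ref{lm:local}. Our first theorem is the conditional statement.

\begin{theorem}\label{th:bridge}
Let $n\ge3$, $\kappa>\frac2n$, $p\defs\frac2\kappa$ and $\gamma>0$. There is $K_0=K_0(n,\kappa,\gamma)>0$ such that for each $K\ge K_0$ there is $\tau_1=\tau_1(n,\kappa,K)\in(0,\frac12]$ with the following property.

For all $R,L>0$ one can find $r_\star\in(0,\frac R2)$ such that if $\tau\in(0,\tau_1]$ and $r_0\in(0,r_\star]$, if the initial data satisfy \eqref{eq:data},
\begin{align}\label{eq:reg}
  |\nabla u_0|\le K|x|^{-p-1}+L
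  \quad\text{and}\quad
  |\Delta v_0-v_0+u_0^\kappa|\le L
  \qquad\text{in }\Omega\setminus\{0\}
\end{align}
as well as
\begin{align}\label{eq:conc}
  \int_{B_{r_0}(0)}u_0\ge\gamma Kr_0^{n-p},
\end{align}
and if the solution of \eqref{prob} obeys
\begin{align}\label{eq:pw}
  u(x,t)\le K|x|^{-p}+L\qquad\text{for all }x\in\Omega\setminus\{0\}\text{ and }t\in[0,T)
\end{align}
with $T=\min\{r_0^2,\tmax\}$, then $\tmax<r_0^2$ and
\begin{align}\label{eq:bu}
  \limsup_{t\nearrow\tmax}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty.
\end{align}
\end{theorem}

We verify \eqref{eq:pw} for a large class of initial data and obtain our main result.

\begin{theorem}\label{th:main}
Let $n\ge3$ and $\kappa>\frac2n$. There are $\tau_0>0$ and $K>0$, depending only on $n$ and $\kappa$, such that the following holds for all $\tau\in(0,\tau_0]$ and $R>0$.

For every pair $(\tilde u_0,\tilde v_0)$ as in \eqref{eq:data} there are $L>0$ and pairs $(u_{0j},v_{0j})$, $j\in\mathbb N$, as in \eqref{eq:data} such that $\int_\Omega u_{0j}=\int_\Omega\tilde u_0$,
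\[
  u_{0j}\to\tilde u_0\ \text{ in }L^q(\Omega)\text{ for all }q\in[1,\tfrac{n\kappa}2),
  \qquad
  v_{0j}\to\tilde v_0\ \text{ in }W^{2,q}(\Omega)\text{ for all }q\in(1,\tfrac n2),
\]
and such that the solution $(u_j,v_j)$ of \eqref{prob} emanating from $(u_{0j},v_{0j})$ blows up in the sense of \eqref{eq:bu} at a finite time $T_j$. Moreover, $T_j\to0$ and
\[
  u_j(x,t)\le K|x|^{-\frac2\kappa}+L\qquad\text{for all }x\in\Omega\setminus\{0\}\text{ and }t\in[0,T_j),
\]
so that the origin is the only blow-up point.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The range of $\kappa$ is optimal up to the endpoint. Indeed, the boundedness result in \cite{LT}, stated there for $\tau=1$, holds for every $\tau>0$: If $\kappa<\frac2n$, conservation of mass bounds $u^\kappa$ in $L^{1/\kappa}(\Omega)$ with $\frac1\kappa>\frac n2$. Semigroup estimates then bound $\nabla v$ in $L^q(\Omega)$ for some $q>n$, and hence $u$ in $L^\infty(\Omega)$.
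\item Our method has two limitations. The number $\tau_0$ is small, so that the case of equal diffusivities, $\tau=1$, is not covered. Nor do we treat $n\le2$, where $|x|^{-2}$ is not locally integrable.
\item Small $\tau$ means that the signal diffuses much faster than the cells. Such a condition also appears in the one-dimensional blow-up result \cite{CL}, which uses a Lyapunov functional, and in the boundedness result \cite{FS}.
\item The proofs remain valid for $\tau=0$ with $v=(1-\Delta)^{-1}u^\kappa$. For $n\ge3$, blow-up for all $\kappa>\frac2n$ thus also occurs when \eqref{eq:JL} is replaced by $0=\Delta v-v+u^\kappa$.
\end{enumerate}
\end{remark}

Table~\ref{tab} places Theorem~\ref{th:main} among the results discussed above.

\begin{table}[ht]\centering
\begin{tabular}{llll}\toprule
Work & Signal equation & Exponents & Behaviour\\\midrule
\cite{LT} & parabolic & $\kappa<\frac2n$ & boundedness\\[2pt]
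\cite{W18a} & \eqref{eq:JL} & $\kappa>\frac2n$ & finite-time blow-up\\[2pt]
\cite{W13} & parabolic, $\tau=1$ & $\kappa=1$ & finite-time blow-up\\[2pt]
Theorem~\ref{th:main} & parabolic, $\tau\le\tau_0(n,\kappa)$ & $\kappa>\frac2n$ & finite-time blow-up\\\bottomrule
\end{tabular}
\caption{Boundedness and blow-up in balls of dimension $n\ge3$.}\label{tab}
\end{table}

\paragraph{Main ideas.}
The estimate \eqref{eq:pw} has the scaling of \eqref{prob}. It therefore implies that at distance $r$ from the origin, $u$ varies on the time scale $r^2$, while the signal relaxes on the time scale $\tau r^2$. In Section~\ref{sec:elliptic} we turn this into
\[
  |x|^2\,|\Delta v+u^\kappa|\le c\tau^\vartheta+C|x|
\]
with some $\vartheta>0$, uniformly up to the blow-up time. In the equation for the mass accumulation function, this error is no larger than the diffusion term. Section~\ref{sec:moment} then proves Theorem~\ref{th:bridge} with a moment functional of the type used in \cite{W18b, BFL}. There, \eqref{eq:pw} also lets us compare $u^\kappa$ with $u$.

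The harder task is to obtain \eqref{eq:pw}. The general estimates for radial solutions in \cite{W20} have an exponent larger than $n$, and radial monotonicity is not available. Instead we use an auxiliary function in the manner of Friedman and McLeod \cite{FM}, a technique applied to a parabolic--elliptic Keller--Segel system by Souplet and Winkler \cite{SW}. With $U(r,t)$ denoting the mean of $u(\cdot,t)$ over $B_r(0)$, we show in Section~\ref{sec:pw} that
\begin{align}\label{eq:introJ}
  J=-r\Big(\ln u+\frac{\tau}{1-\tau}v\Big)_r-\eps r^2u^\kappa\Big(\frac uU\Big)^{1-\frac2n}+\delta
\end{align}
stays positive near the origin. Each of the three terms has its own purpose:
\begin{itemize}
\item The combination $\ln u+\frac\tau{1-\tau}v$ is the usual diagonalization of a triangular diffusion matrix. It removes third derivatives of $v$ from the equation for $J$.
\item The factor $(u/U)^{1-2/n}$ makes the contribution of the drift almost cancel.
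\item The constant $\delta$ gives rise to a positive term which absorbs all errors of order $\tau^\vartheta$, even where $u$ is far below $|x|^{-p}$.
\end{itemize}
Since positivity of $J$ implies a strict version of \eqref{eq:pw}, a continuity argument closes the circle.

\section{Preliminaries}\label{sec:prelim}
From now on, $n\ge3$, $\kappa>\frac2n$, $p\defs\frac2\kappa\in(0,n)$, $\Omega\defs B_R(0)$ and $\tau\in(0,\frac12]$. We regard radial functions as functions of $r=|x|$, write $\|\cdot\|$ for the norm of $L^\infty(\Omega)$ and put $A\defs1-\Delta$ with Neumann boundary conditions.

\begin{lemma}\label{lm:local}
Assume \eqref{eq:data}. Then there are $\tmax\in(0,\infty]$ and a unique pair of positive functions
\[
  u,v\in C^{2,1}(\Ombar\times[0,\tmax))\cap C^\infty(\Omega\times(0,\tmax))
\]
solving \eqref{prob} such that \eqref{eq:bu} holds if $\tmax<\infty$. Both functions are radially symmetric.
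\end{lemma}
\begin{proof}
Since $\xi\mapsto\xi^\kappa$ is smooth on $(0,\infty)$, local existence, uniqueness and regularity follow from the standard fixed point argument (cf.\ \cite{HW}) and Schauder theory \cite{LSU}. If $u$ is bounded on a finite time interval, then $\nabla v$ is bounded there, $u$ and $u^\kappa$ are H\"older continuous, and hence $\Delta v$ is bounded. The comparison principle then keeps $u$ away from zero, and Schauder estimates allow us to continue the solution. Symmetry follows from uniqueness.
\end{proof}

For the Neumann heat semigroup we need estimates which do not depend on $R$.

\begin{lemma}\label{lm:heat}
Let $q\in[0,n)$. There is $b=b(n,q)>0$ such that for all $s,h>0$ and $x\in\Omega$,
\begin{align}
  s^{\frac12}|\nabla\ure^{s\Delta}\varphi(x)|+s|\Delta\ure^{s\Delta}\varphi(x)|
    &\le b(|x|^2+s)^{-\frac q2} &&\text{if }|\varphi|\le|\cdot|^{-q},\label{eq:heat1}\\
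  \|\ure^{s\Delta}\nabla\cdot\psi\|&\le bs^{-\frac12}\|\psi\|
    &&\text{if }\psi\in C^1(\Ombar;\R^n),\ \psi\cdot\nu|_{\partial\Omega}=0,\label{eq:heat2}\\
  \|(\ure^{h\Delta}-1)\ure^{s\Delta}\varphi\|&\le b(h/s)^{\frac14}\|\varphi\|
    &&\text{if }\varphi\in C^0(\Ombar),\label{eq:heat3}\\
  \|(\ure^{h\Delta}-1)\varphi\|&\le bh^{\frac12}\|\nabla\varphi\|
    &&\text{if }\varphi\in C^1(\Ombar).\label{eq:heat4}
\end{align}
\end{lemma}
\begin{proof}
The Neumann heat kernel $\mathcal G$ of $\Omega$ satisfies
\begin{align}\label{eq:gauss}
  s^{\frac12}|\nabla_x\mathcal G(s,x,y)|+s|\partial_s\mathcal G(s,x,y)|
  \le b_0s^{-\frac n2}\ure^{-\frac{|x-y|^2}{b_0s}}
  \qquad\text{for all }s>0,\ x,y\in\Omega
\end{align}
with some $b_0=b_0(n)$. For $R=1$ and $s\le1$, this is the classical Gaussian estimate (see \cite{EI}). For $R=1$ and $s\ge1$ it follows from the exponential decay of both derivatives, and for other $R$ by scaling.

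The integral of the right-hand side of \eqref{eq:gauss} against $|y|^{-q}$ is at most a multiple of $s^{-q/2}$. Splitting it at $|y|=\frac{|x|}2$ shows that it is also at most a multiple of $|x|^{-q}$. This proves \eqref{eq:heat1}. An integration by parts and the symmetry of $\mathcal G$ give \eqref{eq:heat2}. By \eqref{eq:heat1} with $q=0$, the left-hand side of \eqref{eq:heat3} is at most a multiple of $\min\{1,h/s\}\|\varphi\|$. Finally, $\Delta\ure^{s\Delta}\varphi(x)=\int_\Omega\partial_s\mathcal G(s,x,y)(\varphi(y)-\varphi(x))\dd y$ is bounded by a multiple of $s^{-1/2}\|\nabla\varphi\|$, and integrating over $s\in(0,h)$ yields \eqref{eq:heat4}.
\end{proof}

\section{The signal equation is almost elliptic}\label{sec:elliptic}
Throughout this section, we assume that \eqref{eq:data}, \eqref{eq:reg} and \eqref{eq:pw} hold for some $K,L>0$ and $T\in(0,\tmax]$. We use the following convention for the rest of the paper:
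\begin{itemize}
\item constants called $c$ depend only on $n$, $\kappa$ and $K$;
\item constants called $C$ may in addition depend on $R$ and $L$.
\end{itemize}
They may change from line to line, but never depend on $\tau$, on $T$ or on the solution.

Let $F(t)\defs u^\kappa(\cdot,\max\{t,0\})$ for $t<T$, and let $g\defs Av_0-u_0^\kappa$. Then
\begin{align}\label{eq:F}
  0\le F(t)\le c|x|^{-2}+C\qquad\text{and}\qquad\|g\|\le L.
\end{align}
Inserting $v_0=\int_0^\infty\ure^{-sA}(F(0)+g)\dd s$ into the variation-of-constants formula, we obtain
\begin{align}\label{eq:rep}
  v(\cdot,t)=\int_0^\infty\ure^{-sA}F(t-\tau s)\dd s+z(t),
  \qquad\text{where}\quad z(t)\defs\int_{t/\tau}^\infty\ure^{-sA}g\dd s .
\end{align}
Here $\|z(t)\|\le L$ and $Az(t)=\ure^{-tA/\tau}g$, so that $\|\Delta z(t)\|\le2L$.

\begin{lemma}\label{lm:grad}
In $(\Omega\setminus\{0\})\times[0,T)$ we have
\[
  |\nabla v|\le\frac c{|x|}+C\qquad\text{and}\qquad 0\le A^{-1}F(t)\le\frac C{|x|}.
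\]
\end{lemma}
\begin{proof}
By \eqref{eq:F}, \eqref{eq:rep} and \eqref{eq:heat1} with $q=2$ and $q=0$,
\[
  |\nabla v(x,t)|\le\int_0^\infty\ure^{-s}s^{-\frac12}\Big(\frac c{|x|^2+s}+C\Big)\dd s\le\frac c{|x|}+C .
\]
The gradient of the nonnegative radial function $A^{-1}F(t)=\int_0^\infty\ure^{-sA}F(t)\dd s$ obeys the same bound. As its integral equals $\int_\Omega F(t)\le C$, this function is at most $C$ at some radius in $(\frac R2,R)$. Integrating from there gives $A^{-1}F(t)\le C+c\ln\frac R{|x|}\le\frac C{|x|}$.
\end{proof}

Next we estimate how fast $u$ can change. It matters that the coefficient of the singular term does not depend on $R$ or $L$.

\begin{lemma}\label{lm:time}
Let $\vartheta\defs\frac14\min\{\kappa,1\}$. For all $x\in\Omega\setminus\{0\}$,
\begin{align}
  |u(x,t)-u(x,t')|&\le\big(c|x|^{-p-\frac12}+C\big)|t-t'|^{\frac14}&&\text{if }t,t'\in[0,T),\label{eq:time_u}\\
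  |F(t)(x)-F(t')(x)|&\le\big(c|x|^{-2-2\vartheta}+C\big)|t-t'|^{\vartheta}&&\text{if }t,t'\in(-\infty,T).\label{eq:time_F}
\end{align}
\end{lemma}
\begin{proof}
Let $\lambda>0$ and let $\chi\in C^\infty(\Ombar)$ be constant near $\partial\Omega$. Then $y\defs\chi u$ satisfies Neumann conditions and
\[
  y_t=\Delta y-\lambda^{-2}y+\nabla\cdot\psi+\varphi,\qquad
  \psi\defs-2u\nabla\chi-\chi u\nabla v,\quad
  \varphi\defs u\Delta\chi+u\nabla\chi\cdot\nabla v+\lambda^{-2}\chi u,
\]
where $\psi\cdot\nu=0$ on $\partial\Omega$. With
\[
  M\defs\lambda\|\nabla y(0)\|+\sup_{t\in[0,T)}\big(\|y(t)\|+\lambda\|\psi(t)\|+\lambda^2\|\varphi(t)\|\big),
\]
we claim that
\begin{align}\label{eq:claim}
  \|y(t+h)-y(t)\|\le cM(h/\lambda^2)^{\frac14}\qquad\text{whenever }0\le t<t+h<T.
\end{align}
Since the constants in Lemma~\ref{lm:heat} do not depend on $R$, we may rescale to $\lambda=1$. The claim is trivial for $h\ge1$. For $h<1$ and $f\defs\nabla\cdot\psi+\varphi$ we write
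\[
  y(t+h)-y(t)=\ure^{-tA}(\ure^{-hA}-1)y(0)+\int_0^t(\ure^{-hA}-1)\ure^{-sA}f(t-s)\dd s+\int_0^h\ure^{-sA}f(t+h-s)\dd s .
\]
By \eqref{eq:heat4} and \eqref{eq:heat2}, the first and third terms are bounded by $cMh^{1/2}$. By \eqref{eq:heat2} and \eqref{eq:heat3}, each used with $\frac s2$, the second is bounded by $cMh^{1/4}\int_0^\infty\ure^{-s}(1+s^{-3/4})\dd s$. This proves \eqref{eq:claim}.

According to \eqref{eq:reg}, \eqref{eq:pw} and Lemma~\ref{lm:grad}, there is $\rho=\rho(n,\kappa,K,R,L)\in(0,\frac R4)$ such that
\[
  u\le2K|x|^{-p},\qquad|\nabla u_0|\le2K|x|^{-p-1},\qquad|\nabla v|\le c|x|^{-1}\qquad\text{for }0<|x|\le2\rho .
\]
For $\lambda\le\rho$, take a standard cutoff $\chi$ which equals $1$ for $|x|=\lambda$ and is supported in $\{\frac\lambda2\le|x|\le2\lambda\}$. Then $M\le c\lambda^{-p}$, which gives \eqref{eq:time_u} for $|x|=\lambda$. For $|x|\ge\rho$, take $\lambda=\rho$ and a cutoff which vanishes in $B_{\rho/2}(0)$ and equals $1$ outside $B_\rho(0)$. Then $M\le C$, which completes the proof of \eqref{eq:time_u}.

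Finally, $|\xi^\kappa-\eta^\kappa|$ is at most $|\xi-\eta|^\kappa$ if $\kappa\le1$, and at most $\kappa\max\{\xi,\eta\}^{\kappa-1}|\xi-\eta|$ if $\kappa>1$. Hence \eqref{eq:time_F} follows from \eqref{eq:time_u}, \eqref{eq:pw} and $p\kappa=2$.
\end{proof}

We now introduce the scale-invariant quantities
\begin{align}\label{eq:HXE}
  H\defs-rv_r,\qquad X\defs r^2u^\kappa,\qquad E\defs r^2(\Delta v+u^\kappa).
\end{align}
Writing $\Delta v$ in radial coordinates shows that
\begin{align}\label{eq:H}
  rH_r=X-E-(n-2)H\qquad\text{and}\qquad r^{n-2}H=\int_0^r\rho^{n-3}(X-E)\dd\rho .
\end{align}
The function $E$ measures the deviation from the equation $-\Delta v=u^\kappa$.

\begin{lemma}\label{lm:E}
We have $|E|\le c\tau^\vartheta+Cr$ in $(0,R)\times[0,T)$.
\end{lemma}
\begin{proof}
Since $\Delta A^{-1}F(t)=A^{-1}F(t)-F(t)$, it follows from \eqref{eq:rep} that
\[
  \Delta v(\cdot,t)+F(t)=\int_0^\infty\ure^{-s}\Delta\ure^{s\Delta}\big(F(t-\tau s)-F(t)\big)\dd s+A^{-1}F(t)+\Delta z(t).
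\]
The integral converges in $L^\infty(\Omega)$, because $u$ is a positive classical solution up to time $t$. As $2+2\vartheta<3\le n$, we may use \eqref{eq:time_F} and \eqref{eq:heat1} to bound its absolute value by
\[
  \tau^\vartheta\int_0^\infty\ure^{-s}s^{\vartheta-1}\Big(\frac c{(|x|^2+s)^{1+\vartheta}}+C\Big)\dd s\le\frac{c\tau^\vartheta}{|x|^2}+C .
\]
The other two terms are bounded by $\frac C{|x|}$ and $2L$, respectively.
\end{proof}

\section{A moment functional: Proof of Theorem~\ref{th:bridge}}\label{sec:moment}
We keep the assumptions of Section~\ref{sec:elliptic}, now with $T=\min\{r_0^2,\tmax\}$. By Lemma~\ref{lm:E}, there are $\tau_1=\tau_1(n,\kappa,K)\in(0,\frac12]$ and $r_\star=r_\star(n,\kappa,K,R,L)\in(0,\frac R2)$ such that for $\tau\le\tau_1$,
\begin{align}\label{eq:small}
  |E|\le1\qquad\text{and}\qquad u\le2Kr^{-p}\qquad\text{in }(0,2r_\star]\times[0,T).
\end{align}
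Let $\tau\le\tau_1$ and $r_0\le r_\star$. For $s\in[0,2]$ and $0\le t<T/r_0^2$, we define the normalized mass accumulation function, its density and its moment by
\[
  w(s,t)\defs\frac1{Kr_0^{n-p}}\int_0^{r_0s^{1/n}}\rho^{n-1}u(\rho,r_0^2t)\dd\rho,\qquad
  y\defs nw_s,\qquad
  \phi(t)\defs\int_0^2(2-s)w(s,t)\dd s .
\]
Then $y(s,t)=K^{-1}r_0^pu(r_0s^{1/n},r_0^2t)$, so that \eqref{eq:small} and an integration by parts give
\begin{align}\label{eq:y}
  0\le y\le2s^{-\frac pn}\qquad\text{and}\qquad
  \phi=\frac1{2n}\int_0^2(2-s)^2y\dd s\le\int_0^2y\dd s\le b_1\defs\int_0^22s^{-\frac pn}\dd s .
\end{align}
Note that $b_1$ is finite because $p<n$, and that it does not depend on $K$.

\begin{lemma}\label{lm:odi}
For $0\le t<T/r_0^2$,
\[
  \phi_t(t)\ge\frac{K^\kappa}nI[y(\cdot,t)]-4nb_1,\qquad\text{where}\quad
  I[y]\defs\int_0^2(2-s)y(s)\int_0^sy^\kappa(\xi)\dd\xi\dd s .
\]
\end{lemma}
\begin{proof}
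Integrating the first equation in \eqref{prob} over balls yields
\[
  w_t=ns^{2-\frac2n}y_s+s^{1-\frac2n}yH,
\]
with $H$ evaluated at $(r_0s^{1/n},r_0^2t)$. By \eqref{eq:H}, \eqref{eq:small} and $p\kappa=2$,
\[
  s^{1-\frac2n}H\ge\frac{K^\kappa}n\int_0^sy^\kappa\dd\xi-s^{1-\frac2n}.
\]
Moreover, integrating by parts and dropping a nonnegative term, we find
\[
  \int_0^2(2-s)ns^{2-\frac2n}y_s\dd s\ge-(2n-2)\int_0^2(2-s)s^{1-\frac2n}y\dd s .
\]
Since $(2-s)s^{1-2/n}\le2$ on $(0,2)$, the claim follows from \eqref{eq:y}.
\end{proof}

For $\kappa<1$, concentration on a small set lowers the total production, so that $I[y]$ cannot be bounded from below in terms of the mass alone. The pointwise estimate excludes such concentration.

\begin{lemma}\label{lm:I}
For each $\phi_0>0$ there is $b_2=b_2(n,\kappa,\phi_0)>0$ such that $I[y]\ge b_2$ for all measurable $y$ with $0\le y\le2s^{-p/n}$ and $\int_0^2y\dd s\ge\phi_0$.
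\end{lemma}
\begin{proof}
Choose $\eta\in(0,1)$ so small that $2\eta+\int_{(0,\eta)\cup(2-\eta,2)}2s^{-p/n}\dd s\le\frac{\phi_0}2$. The set $S\defs\{s\in(\eta,2-\eta):y(s)\ge\eta\}$ then satisfies $\int_Sy\ge\frac{\phi_0}2$. On $S$ we have $\eta\le y\le\frac2\eta$, and thus $y^\kappa\ge\eta'y$ with $\eta'\defs\min\{\eta^{\kappa-1},(2/\eta)^{\kappa-1}\}$. Therefore
\[
  I[y]\ge\eta\eta'\int_Sy(s)\int_{S\cap(0,s)}y(\xi)\dd\xi\dd s=\frac{\eta\eta'}2\Big(\int_Sy\Big)^2\ge\frac{\eta\eta'\phi_0^2}8 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bridge}]
Let $\phi_0\defs\gamma/(2|\partial B_1(0)|)$, take $b_2$ from Lemma~\ref{lm:I}, and define $K_0$ by $\frac{b_2}nK_0^\kappa=(4n+1)b_1$. For $K\ge K_0$, let $\tau_1$ and $r_\star$ be as in \eqref{eq:small}.

Since $w$ is nondecreasing in $s$, \eqref{eq:conc} gives $\phi(0)\ge\frac12w(1,0)\ge\phi_0$. By \eqref{eq:y} and Lemmata~\ref{lm:odi} and \ref{lm:I}, we have $\phi_t(t)\ge b_1$ whenever $\phi(t)\ge\phi_0$. Hence $\phi(t)\ge\phi_0+b_1t$ for all $t<T/r_0^2$. As $\phi\le b_1$, this forces $T<r_0^2$. Thus $\tmax<r_0^2$, and \eqref{eq:bu} follows from Lemma~\ref{lm:local}.
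\end{proof}

\section{The pointwise estimate: Proof of Theorem~\ref{th:main}}\label{sec:pw}
In this section, a prime stands for $r\partial_r$. We set
\[
  a\defs1-\frac2n,\qquad k\defs\kappa+a,\qquad\beta\defs\frac\tau{1-\tau}\le2\tau .
\]
Given $\eps,\delta>0$, we supplement \eqref{eq:HXE} by
\begin{align*}
  U&\defs\frac n{r^n}\int_0^r\rho^{n-1}u\dd\rho, & \theta&\defs\frac uU, & \sigma&\defs n(1-\theta),\\
  G&\defs-(\ln u)', & \Gamma&\defs G+\beta H, & Y&\defs\eps X\theta^a .
\end{align*}
The function in \eqref{eq:introJ} is $J=\Gamma-Y+\delta$. It is smooth in $(0,R)\times(0,\tmax)$ and extends continuously to $[0,R]\times[0,\tmax)$, with $J(0,t)=\delta$. From $U'=n(u-U)$ we obtain
\begin{align}\label{eq:first}
  (\ln U)'=-\sigma,\qquad\sigma'=-n\theta(\sigma-G),\qquad(\ln Y)'=2+a\sigma-kG .
\end{align}

We first show that a lower bound for $G-Y$ yields the desired estimate for $u$.

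\begin{lemma}\label{lm:static}
There is $b_3=b_3(n,\kappa)\ge4$ such that for any $\eps>0$, $r_1\in(0,R)$ and fixed $t\in[0,\tmax)$:
\begin{enumerate}
\item if $G\ge-1$ in $(0,r_1]$, then $\theta\le2$ in $(0,r_1]$;
\item if $G\ge Y-1$ in $(0,r_1]$, then $u\le b_3\eps^{-1/\kappa}r^{-p}$ in $(0,r_1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $u/r$ is nonincreasing, so that $U\ge\frac n{n+1}u$.

(ii) By \eqref{eq:first} and $\sigma\le n$, we have $(\ln Y)'\le n+k-kY$. Since $Y\to0$ as $r\searrow0$, this implies $Y\le\frac{n+k}k$. The function $Z\defs\eps r^2U^\kappa=Y\theta^{-k}$ also vanishes at the origin, and
\[
  (\ln Z)'=2-\kappa\sigma=\kappa n(\theta-\theta_\star),\qquad\text{where }\theta_\star\defs1-\frac pn>0 .
\]
Wherever $Z>\frac{n+k}k\theta_\star^{-k}$, we have $\theta<\theta_\star$ and hence $Z'<0$. Thus $Z\le\frac{n+k}k\theta_\star^{-k}$ in $(0,r_1]$. As $u\le2U$ by (i), the claim follows.
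\end{proof}

The two parts of $J$ evolve as follows.

\begin{lemma}\label{lm:evol}
In $(0,R)\times(0,\tmax)$,
\begin{align}
  r^2\Gamma_t-\Gamma''&=(n-4)\Gamma'-2(n-2)\Gamma+(H-2G)G'+2G^2\notag\\
   &\qquad+G(X-E-nH)+(1+\beta)(\kappa XG-r^2H),\label{eq:Gamma}\\
  r^2Y_t-Y''&=Y\Big\{k\big(G^2-(n-2)G-GH+X-E\big)\notag\\
   &\qquad\qquad-a(n-\sigma)(H-\sigma)-(2+a\sigma-kG)^2\Big\}.\label{eq:Y}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{prob},
\[
  (\ln u)_t=\Delta\ln u+r^{-2}(G^2-GH)-\Delta v\qquad\text{and}\qquad
  \beta v_t=(1+\beta)(\Delta v+u^\kappa-v).
\]
For radial $\varphi$ we have $r^2\Delta\varphi=\varphi''+(n-2)\varphi'$. As $\Gamma=-(\ln u+\beta v)'$, adding the two equations gives
\[
  (\ln u+\beta v)_t=r^{-2}\big(-\Gamma'-(n-2)\Gamma+G^2-GH\big)+(1+\beta)(u^\kappa-v).
\]
We apply $-r\partial_r$ to this identity. Since $(u^\kappa)'=-\kappa Gu^\kappa$ and $v'=-H$, and since $H'-2H=X-E-nH$ by \eqref{eq:H}, we arrive at \eqref{eq:Gamma}.

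Next, $\ln Y=\ln(\eps r^2)+k\ln u-a\ln U$, where
\[
  r^2(\ln u)_t=-G'-(n-2)G+G^2-GH+X-E\qquad\text{and}\qquad r^2(\ln U)_t=n\theta(H-G).
\]
The second identity results from integrating the first equation in \eqref{prob} over $B_r(0)$. By \eqref{eq:first}, we also have $(\ln Y)''=-kG'-an\theta(\sigma-G)$. Inserting these expressions into
\[
  r^2Y_t-Y''=Y\big\{r^2(\ln Y)_t-(\ln Y)''-((\ln Y)')^2\big\}
\]
and using $n\theta=n-\sigma$ yields \eqref{eq:Y}.
\end{proof}

The next lemma is the core of the argument. It will prevent $J$ from touching zero near the origin.

\begin{lemma}\label{lm:touch}
Let $K>0$ and $0<\eps\le n^{-3}(1+k)^{-2}$. There are $\delta,\tau_2\in(0,\frac12]$, depending only on $n,\kappa,K$ and $\eps$, and for all $R,L>0$ there is $r_2\in(0,R)$, with the following property. If $\tau\le\tau_2$ and if \eqref{eq:data}, \eqref{eq:reg} and \eqref{eq:pw} hold with some $T\in(0,\tmax]$, then
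\begin{enumerate}
\item $\beta|H|\le\frac\delta4$ in $(0,r_2]\times[0,T)$;
\item $r^2J_t-J''>0$ at every point of $(0,r_2]\times(0,T)$ at which $J=J'=0$ and $\theta\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We set
\begin{align}\label{eq:delta}
  \theta_1\defs\frac{n-p}{2nK}(1+\kappa)^{-\frac1\kappa}\qquad\text{and}\qquad
  \delta\defs\min\Big\{\frac12,\frac{\eps\theta_1^a}{n(1+\kappa)^2}\Big\}.
\end{align}
By \eqref{eq:pw}, \eqref{eq:H} and Lemmata~\ref{lm:grad} and \ref{lm:E}, we can choose $\tau_2$ and $r_2\le1$, with the stated dependencies, so small that in $(0,r_2]\times[0,T)$,
\begin{align}\label{eq:bounds}
  u\le2Kr^{-p},\qquad|H|\le c,\qquad|E|\le c\tau^\vartheta+Cr\le1,\qquad H\ge-c\tau^\vartheta-Cr .
\end{align}
After a further reduction of $\tau_2$, (i) follows.

Consider now a point as in (ii). There $|\sigma|\le n$, $X\le c$, $Y\le2\eps X$ and
\[
  \Gamma=Y-\delta,\qquad G=\Gamma-\beta H,\qquad\Gamma'=Y(2+a\sigma-kG),\qquad G'=\Gamma'-\beta\big(X-E-(n-2)H\big).
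\]
Thus, by Lemma~\ref{lm:evol}, $r^2J_t-J''$ is a polynomial in $Y,\delta,X,H,\sigma,\beta,E$ and $r^2$, all of which are bounded by $c$. Consequently,
\begin{align}\label{eq:error}
  r^2J_t-J''\ge Q-c(\beta+|E|+r^2),
\end{align}
where $Q$ is obtained from this polynomial by replacing the variables $\beta$, $E$ and $r^2$ by zero. With $\ell\defs2+a\sigma-k\Gamma$, it reads
\begin{align*}
  Q&=(n-4+H-2\Gamma)Y\ell-2(n-2)\Gamma+2\Gamma^2+\Gamma\big((1+\kappa)X-nH\big)\\
   &\qquad-Y\Big\{k\big(\Gamma^2-(n-2)\Gamma-\Gamma H+X\big)-a(n-\sigma)(H-\sigma)-\ell^2\Big\}.
\end{align*}
Here the choice of $a$ takes effect. As $2+an=n$, the coefficient of $H$ is
\[
  Y\big(\ell+k\Gamma+a(n-\sigma)\big)-n\Gamma=n(Y-\Gamma)=n\delta ,
\]
and the coefficient of $X$ is $(1+\kappa)\Gamma-kY=\frac2nY-(1+\kappa)\delta$. We write $-2(n-2)\Gamma=2(n-2)\delta-2(n-2)Y$ and order the remaining terms by powers of $\Gamma$. This gives
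\begin{align*}
  Q&=2(n-2)\delta+n\delta H+X\Big(\frac2nY-(1+\kappa)\delta\Big)+2\Gamma^2\\
   &\qquad+Y\Big[a(1+a)\sigma^2-2\big(2+k+(1+k)a\sigma\big)\Gamma+k(1+k)\Gamma^2\Big].
\end{align*}
The first and the last term in square brackets are nonnegative. For the middle one we use $|2+k+(1+k)a\sigma|\le n(1+k)$. Young's inequality, $Y\le2\eps X$ and the assumption on $\eps$ show that
\[
  2n(1+k)Y|\Gamma|\le2\Gamma^2+\frac{n^2(1+k)^2}2Y^2\le2\Gamma^2+\frac1nXY .
\]
Since $n\ge3$, we obtain
\begin{align}\label{eq:Q}
  Q\ge2\delta+n\delta H+X\Big(\frac Yn-(1+\kappa)\delta\Big).
\end{align}
If $X\le\frac1{1+\kappa}$, the last summand in \eqref{eq:Q} is at least $-\delta$. If $X>\frac1{1+\kappa}$, then $u>(1+\kappa)^{-1/\kappa}r^{-p}$, whereas $U\le\frac{2nK}{n-p}r^{-p}$ by \eqref{eq:bounds}. In this case $\theta\ge\theta_1$ and $Y\ge\frac{\eps\theta_1^a}{1+\kappa}$, so that the last summand is nonnegative by \eqref{eq:delta}.

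In both cases $Q\ge\delta+n\delta H$. Together with \eqref{eq:error}, \eqref{eq:bounds} and $\beta\le2\tau^\vartheta$, this yields
\[
  r^2J_t-J''\ge\delta-c\tau^\vartheta-Cr .
\]
The right-hand side is positive once $\tau_2$ and $r_2$ are small enough.
\end{proof}

Away from the origin, the solution hardly moves before it blows up. This will provide the lateral boundary condition for $J$.

\begin{lemma}\label{lm:outer}
Let $K,L>0$ and $r_1\in(0,\frac R2)$. There is $C_1=C_1(n,\kappa,K,R,L,r_1)>0$ such that if \eqref{eq:data}, \eqref{eq:reg} and \eqref{eq:pw} hold with some $T\le\min\{1,\tmax\}$, and if $\|u_0\|_{C^2(\Ombar\setminus B_{r_1/2}(0))}\le L$, then
\[
  \sup_{r\in[r_1,R]}|u(r,t)-u_0(r)|+|u_r(r_1,t)-u_{0r}(r_1)|\le C_1t^{\frac14}\qquad\text{for all }t\in[0,T).
\]
\end{lemma}
\begin{proof}
The first summand is covered by \eqref{eq:time_u}. As to the second, $\hat u\defs u-u_0$ vanishes at $t=0$ and solves
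\[
  \hat u_t=\Delta\hat u-\nabla v\cdot\nabla\hat u+\big(\Delta u_0-\nabla v\cdot\nabla u_0-u\Delta v\big).
\]
In $\{\frac{r_1}2<|x|<2r_1\}\times(0,T)$, the functions $\hat u$, $\nabla v$ and the term in parentheses are bounded in terms of the admissible quantities, due to \eqref{eq:pw} and Lemmata~\ref{lm:grad} and \ref{lm:E}. We extend $\hat u$ by zero to negative times. Interior $W^{2,1}_q$ estimates with $q=2(n+2)$ and the associated embedding \cite[Section~IV.10 and Lemma~II.3.3]{LSU} then bound $\nabla\hat u$ in $C^{\frac12,\frac14}$ near $|x|=r_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1: Choice of the constants.}
With $b_3$ from Lemma~\ref{lm:static}, let
\[
  \gamma\defs\frac1{2b_3}\int_{B_1(0)}(1-|x|^2)^4\dd x,
\]
and take the corresponding $K_0$ from Theorem~\ref{th:bridge}. We fix $\eps\le n^{-3}(1+k)^{-2}$ so small that $K\defs b_3\eps^{-1/\kappa}\ge K_0$. Theorem~\ref{th:bridge} and Lemma~\ref{lm:touch} provide $\tau_1$, $\delta$ and $\tau_2$, and we set $\tau_0\defs\min\{\tau_1,\tau_2\}$. All these numbers depend only on $n$ and $\kappa$.

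Let $\tau\le\tau_0$, $R$ and $(\tilde u_0,\tilde v_0)$ be given. Choose $L>2$ with
\[
  \|\tilde u_0\|_{C^2(\Ombar)}\le L-2,\qquad\tilde u_0\ge\frac4L,\qquad\|\Delta\tilde v_0-\tilde v_0+\tilde u_0^\kappa\|\le L,
\]
and take $r_\star$ and $r_2$ from Theorem~\ref{th:bridge} and Lemma~\ref{lm:touch}. Then fix $r_1\le\min\{r_2,\frac R4\}$ such that
\begin{align}\label{eq:r1}
  L^2r_1\le\frac\delta4\qquad\text{and}\qquad2r_1^2(2L)^\kappa\le\frac\delta4 .
\end{align}
With $C_1$ from Lemma~\ref{lm:outer}, we finally consider $r_0\le\min\{1,r_\star,\frac{r_1}2\}$ such that $C_1r_0^{1/2}\le\frac1L$.

\emph{Step 2: The initial data.}
We define
\[
  \zeta\defs\frac12\eps^{-\frac1\kappa}r_0^{-p}\Big(1-\frac{r^2}{r_0^2}\Big)_+^4,\qquad
  \mu\defs\frac{\int_\Omega\zeta}{\int_\Omega\tilde u_0},\qquad
  \bar u\defs(1-\mu)\tilde u_0,
\]
and
\[
  u_0\defs\bar u+\zeta,\qquad v_0\defs\tilde v_0+A^{-1}(u_0^\kappa-\tilde u_0^\kappa).
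\]
Then $\int_\Omega u_0=\int_\Omega\tilde u_0$ and $\int_\Omega\zeta=\gamma Kr_0^{n-p}$. In particular, $\mu\to0$ as $r_0\searrow0$. For small $r_0$ we thus have $\bar u\ge\frac2L$ and $v_0\ge\tilde v_0-(1-(1-\mu)^\kappa)L^\kappa>0$, so that \eqref{eq:data} and \eqref{eq:conc} hold.

Moreover, $\zeta\le K|x|^{-p}$ and $|\nabla\zeta|\le4\eps^{-1/\kappa}|x|^{-p-1}\le K|x|^{-p-1}$, and $Av_0-u_0^\kappa=A\tilde v_0-\tilde u_0^\kappa$. Hence \eqref{eq:reg} holds, and $u_0\le K|x|^{-p}+L-2$. By continuity, the supremum $T$ of all $T'\le\min\{r_0^2,\tmax\}$ such that \eqref{eq:pw} holds on $[0,T')$ is positive. Lemmata~\ref{lm:touch} and \ref{lm:outer} apply with this $T$.

\emph{Step 3: $J$ is positive at $t=0$.}
We have $-r\zeta_r\ge8\frac{r^2}{r_0^2}\zeta$ and $|\bar u_r|\le L\le L^2u_0$. Therefore, by \eqref{eq:r1},
\[
  G(r,0)\ge-\frac\delta4+\frac{8r^2}{r_0^2}\cdot\frac\zeta{u_0}\qquad\text{for }r\in(0,r_1].
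\]
Lemma~\ref{lm:static}~(i) gives $\theta\le2$ and hence $Y\le2\eps r^2u_0^\kappa$ in this interval.
\begin{itemize}
\item Where $\zeta\ge\bar u$, we have $u_0\le2\zeta\le\eps^{-1/\kappa}r_0^{-p}$, so that $Y\le\frac{2r^2}{r_0^2}\le\frac{8r^2}{r_0^2}\cdot\frac\zeta{u_0}$.
\item Where $\zeta<\bar u$, we have $u_0\le2L$, so that $Y\le\frac\delta4$ by \eqref{eq:r1}.
\end{itemize}
In both cases $G-Y\ge-\frac\delta2$. By Lemma~\ref{lm:touch}~(i), $J(\cdot,0)\ge\frac\delta4$ in $[0,r_1]$.

\emph{Step 4: $J$ stays positive.}
Since $T\le r_0^2$ and $u_0=\bar u$ outside $B_{r_1/2}(0)$, Lemma~\ref{lm:outer} shows that
\begin{align}\label{eq:out}
  \frac1L\le u\le L-1\quad\text{in }[r_1,R]\times[0,T)\qquad\text{and}\qquad|u_r(r_1,\cdot)|\le L\quad\text{in }[0,T).
\end{align}
Suppose that $J$ is not positive throughout $[0,r_1]\times[0,T)$. As $J(0,t)=\delta$, there are then $t_0\in(0,T)$ and $\hat r\in(0,r_1]$ such that $J\ge0$ in $[0,r_1]\times[0,t_0]$ and $J(\hat r,t_0)=0$.

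By Lemma~\ref{lm:touch}~(i), at time $t_0$ we have $G\ge Y-\frac54\delta\ge Y-1$ in $(0,r_1]$. Thus $\theta\le2$ there, according to Lemma~\ref{lm:static}~(i). At $(r_1,t_0)$, \eqref{eq:out} and \eqref{eq:r1} now give $G\ge-\frac\delta4$ and $Y\le\frac\delta4$, whence $J\ge\frac\delta4$. Therefore $\hat r<r_1$, and at $(\hat r,t_0)$ we have $J=J'=0$, $J''\ge0$ and $J_t\le0$. This contradicts Lemma~\ref{lm:touch}~(ii).

\emph{Step 5: Conclusion.}
By Step~4 and Lemma~\ref{lm:touch}~(i), $G\ge Y-1$ in $(0,r_1]\times[0,T)$. Lemma~\ref{lm:static}~(ii) and the definition of $K$ yield $u\le Kr^{-p}$ there. Together with \eqref{eq:out}, this shows that
\[
  u\le K|x|^{-p}+L-1\qquad\text{in }(\Omega\setminus\{0\})\times[0,T).
\]
If $T$ were smaller than $\min\{r_0^2,\tmax\}$, then \eqref{eq:pw} would extend beyond $T$ by continuity. Hence $T=\min\{r_0^2,\tmax\}$. Theorem~\ref{th:bridge} now asserts that $\tmax<r_0^2$ and that \eqref{eq:bu} holds. In particular, \eqref{eq:pw} is valid up to the blow-up time.

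It remains to let $r_0$ run through a sequence tending to zero. We have $\mu\to0$, and $\|\zeta\|_{L^q(\Omega)}\le Cr_0^{n/q-p}\to0$ for $q<\frac np=\frac{n\kappa}2$. Thus $u_0\to\tilde u_0$ in $L^q(\Omega)$ for these $q$. Similarly, $u_0^\kappa-\tilde u_0^\kappa$ is bounded by $Cr_0^{-2}$ in $B_{r_0}(0)$ and tends to zero uniformly outside this ball. It therefore tends to zero in $L^q(\Omega)$ for $q<\frac n2$, and elliptic regularity gives $v_0\to\tilde v_0$ in $W^{2,q}(\Omega)$ for $q\in(1,\frac n2)$.
\end{proof}

\end{document}
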